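\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{M_{\mathcal T}}
\newcommand{\OM}{\omega_{\lambda_1,\lambda_2}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Diff}{\mathrm{Diff}^+}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title{The K\"ahler threshold for Tolman's manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
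\maketitle

\begin{abstract}
Tolman's six-manifold carries symplectic forms $\OM$, $0<\lambda_1<\lambda_2$, with a Hamiltonian $\T$-action. Lindsay and Panov proved that $\OM$ is not K\"ahler for $\lambda_2\le 2\lambda_1$ and conjectured that it is K\"ahler for large $\lambda_2/\lambda_1$. We prove that it is K\"ahler precisely when $\lambda_2>2\lambda_1$. In this range exactly one circle in $\T$ preserves a compatible K\"ahler metric, although it was expected that none does. We also show that Tolman's manifold is unique up to equivariant symplectomorphism. The proofs use an $\SU(2)$-action on an explicit projective threefold and Karshon's classification of circle actions in dimension four.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{To} Tolman glued parts of two toric threefolds to obtain a compact symplectic $6$-manifold $\M$ with a Hamiltonian $\T$-action that preserves no compatible K\"ahler metric. This contrasts with toric manifolds \cite{De} and with Hamiltonian circle actions in dimension four \cite{Ka}, where an invariant K\"ahler metric always exists. Woodward \cite{W} found an example with the same fixed point data and a $\mathrm U(2)$-symmetry. Goertsches, Konstantis and Zoller \cite{GKZ1} showed that both examples are diffeomorphic to Eschenburg's twisted flag manifold, which is the projectivisation of a rank two bundle over $\CP^2$ with $c_1=c_2=-1$.

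Tolman's construction depends on two parameters $0<\lambda_1<\lambda_2$. It gives a form $\OM$ in the class $\lambda_1\xi+\lambda_2\eta$, where $\xi=c_1(\OO(1))$ and $\eta$ is the pullback of the class of a line. We recall the precise definition in Section \ref{sec:tolman}. Lindsay and Panov studied the following question \cite[Question 1.2]{LP}, which we restate with the parameters made explicit.

\begin{question}\label{q}
(a) For which $\lambda_1,\lambda_2$ is $\OM$ the K\"ahler form of some complex structure on $\M$?

(b) Which circles in $\T$ can preserve such a complex structure?
\end{question}

Their main theorem \cite[Theorem 1.3]{LP} excludes $\lambda_2\le 2\lambda_1$, and they conjectured that $\OM$ is K\"ahler once $\lambda_2/\lambda_1$ is large. In the positive direction, \cite[Theorem 4.9]{GKZ1} gives a $\T$-invariant symplectic form on the Eschenburg flag that has a compatible complex structure; see \cite{GKZ2} for generalisations. That form is obtained by adding a sufficiently large multiple of a form on the base. It comes with no explicit range of parameters, and it is not identified with a form produced by Tolman's gluing.

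Our first result answers Question \ref{q} (a) completely.

\begin{theorem}\label{main}
The symplectic manifold $(\M,\OM)$ admits a compatible K\"ahler metric if and only if $\lambda_2>2\lambda_1$. In this case the metric can be chosen invariant under a Hamiltonian $\SU(2)$-action whose maximal torus is the circle $\{(2\theta,\theta)\}\subset\T$.
\end{theorem}

The complex manifold that we use is explicit. It is the hypersurface
\begin{equation}\label{eq:X}
X=\{u_1v_2-u_2v_1=s^5t\}\subset\PP\big(\OO(2)\oplus\OO(2)\oplus\OO(-2)\big),
\end{equation}
where $[s:u_1:u_2]$ are coordinates on $\CP^2$ and $[v_1:v_2:t]$ are coordinates on the fibre.

\medskip
{\it Circle actions.} For coprime integers $a,b$ write $S^1_{a,b}=\{(a\theta,b\theta)\}\subset\T$. By \cite[Theorem 1.5]{LP}, a circle with no weight equal to $0$ or $\pm1$ preserves no compatible K\"ahler metric. The authors of \cite{LP} expected the same to hold for every circle. Theorem \ref{main} shows that this is false. Our second result says that there is only one exception, and so answers Question \ref{q} (b).

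\begin{theorem}\label{circles}
The manifold $(\M,\OM)$ admits an $S^1_{a,b}$-invariant compatible K\"ahler metric if and only if $\lambda_2>2\lambda_1$ and $(a,b)=\pm(2,1)$. For any such metric $\M$ is biholomorphic to $X$.
\end{theorem}

Close to the threshold the last assertion needs no symmetry.

\begin{proposition}\label{rigid}
If $2<\lambda_2/\lambda_1\le 9/2$, then $\M$ with any complex structure compatible with $\OM$ is biholomorphic to $X$.
\end{proposition}

{\it Uniqueness.} Tolman's construction involves the choice of a gluing map. For this reason \cite{LP} defines Tolman's manifold to be any manifold with the right moment data, and the theorems above are meant in this generality. To prove them we need the following statement, conjectured in \cite[Remark 2.7]{LP}.

\begin{theorem}\label{unique}
Any two Tolman manifolds with the same parameters $0<\lambda_1<\lambda_2$ are $\T$-equivariantly symplectomorphic.
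\end{theorem}

In particular, Tolman's examples, Woodward's example and the Eschenburg flag are equivariantly symplectomorphic whenever their parameters agree. They were known to be equivariantly homeomorphic \cite{GKZ3}. The classification of complexity one spaces in \cite{KT2} does not apply to them, because some of their reduced spaces are points. The results on semi-free actions in \cite{Gon,KW} concern the circle $S^1_{0,1}$ rather than the whole torus.

\medskip
We now outline the proofs. For Theorem \ref{unique} we identify neighbourhoods of the nine invariant spheres and then extend this identification over the orbit space. There are five obstructions, each in $\Z/2$, and all can be removed by twisting along the spheres. We then lift the map of orbit spaces and apply Moser's argument. This last part follows the method of Karshon and Tolman \cite{KT1}, which builds on \cite{HS}. A neighbourhood of the invariant spheres is also the starting point in \cite{GKZ3}.

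For Theorem \ref{main} we start from the K\"ahler side. When $\lambda_2>2\lambda_1$, the threefold $X$ has a natural $\SU(2)$-invariant K\"ahler form. The cross-section of this action, completed by one point as in symplectic implosion \cite{GJS}, is a $4$-manifold with a circle action. By Karshon's theorem the circle action extends to a toric action with the moment polygon of Woodward's example. The new circle spreads out over $X$, where it is symplectic but not holomorphic. It turns $X$ into a Tolman manifold, and Theorem \ref{unique} finishes the proof. Cross-sections were used by Chiang \cite{Ch} to classify Hamiltonian $\SU(2)$-actions in dimension six; we do not need that classification.

Theorem \ref{circles} and Proposition \ref{rigid} rest on the result of \cite{LP} that every compatible complex structure is a projective bundle over $\CP^2$. As in \cite{LP}, we restrict the bundle to lines. The new point is to compare its splitting type on invariant lines with the weights of the action.

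\section{Preliminary results}

In this section we fix conventions, define Tolman's manifold, and recall what is known about its compatible complex structures.

\subsection{Conventions and two classical theorems}

We write $S^1=\R/\Z$ and $\T=\R^2/\Z^2$. On $\C^n$ we put $\rho_j=\pi|z_j|^2$ and $\theta_j=\frac1{2\pi}\arg z_j$. The symplectic form is $\sum d\rho_j\wedge d\theta_j$, and $\rho_j$ generates the rotation of $z_j$ with period one. A \emph{Darboux chart} at a fixed point $P$ with weights $\alpha_j$ is an equivariant symplectic chart in which the moment map is $\phi(P)+\sum\rho_j\alpha_j$. An \emph{isomorphism} is an equivariant symplectomorphism that respects the moment maps.

Consider an effective Hamiltonian circle action with isolated fixed points on a compact connected $4$-manifold. Its \emph{graph} has a vertex for each fixed point, labelled by the value of the Hamiltonian. It has an edge labelled $k$ for each invariant sphere with generic stabiliser $\Z_k$, $k\ge2$.

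\begin{theorem}[{Karshon \cite[Theorem 4.1]{Ka}}]\label{karshon}
Two such manifolds with the same labelled graph are isomorphic.
\end{theorem}

\begin{theorem}[Smale \cite{Sm}, Palais \cite{Pa}]\label{smale}
The inclusion $\mathrm{SO}(3)\to\Diff(S^2)$ is a homotopy equivalence. The restriction map from $\Diff(S^2)$ to the space of orientation preserving embeddings of finitely many disjoint closed discs is a surjective locally trivial fibration. For one disc its fibre is contractible.
\end{theorem}

\subsection{Tolman's manifold}\label{sec:tolman}

\begin{definition}\label{def}
Let $0<\lambda_1<\lambda_2$. A \emph{Tolman manifold} is a compact connected symplectic $6$-manifold $(\M,\OM)$ with a Hamiltonian $\T$-action and moment map $\phi=(x,y)$, which has exactly six fixed points, with the following data.
\[
\begin{array}{c|c|l}
 &\phi&\text{weights}\\ \hline
P_1&(0,0)&(1,0),\ (0,1),\ (1,1)\\
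P_2&(\lambda_1,\lambda_1)&(1,0),\ (0,1),\ (-1,-1)\\
P_3&(\lambda_2,\lambda_1)&(-1,0),\ (-1,1),\ (2,-1)\\
P_4&(0,\lambda_1+\lambda_2)&(1,0),\ (0,-1),\ (1,-1)\\
P_5&(\lambda_1,\lambda_1+\lambda_2)&(-1,0),\ (0,-1),\ (1,-1)\\
P_6&(2\lambda_1+\lambda_2,0)&(-1,0),\ (-1,1),\ (-2,1)
\end{array}
\]
\end{definition}

Such manifolds exist for all $0<\lambda_1<\lambda_2$, see \cite{To} and \cite[Sections 2.2, 2.3]{LP}. The following lemma shows that our definition agrees with \cite[Definition 2.6]{LP}. We denote the trapezoid $\phi(\M)$ by $\Delta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (1,3)--(3,1)--(5,0)--(1,4)--cycle;
\draw (0,0)--(5,0)--(1,4)--(0,4)--cycle;
\draw (0,0)--(1,1)--(3,1)--(5,0);
\draw (1,1)--(1,4);
\draw (3,1)--(0,4);
\foreach \p in {(0,0),(1,1),(3,1),(0,4),(1,4),(5,0)} \fill \p circle (0.06);
\node[left] at (0,0) {$P_1$};
\node[above left] at (1,1) {$P_2$};
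\node[below] at (2.9,1) {$P_3$};
\node[left] at (0,4) {$P_4$};
\node[above right] at (1,4) {$P_5$};
\node[right] at (5,0) {$P_6$};
\node[below left] at (1,3) {$c$};
\node at (2.5,2) {$\Pi$};
\end{tikzpicture}
\caption{The images of the nine spheres. Two of them cross at $c=(\lambda_1,\lambda_2)$. The shaded quadrilateral $\Pi$ is used in Section \ref{sec:main}.}\label{fig}
\end{figure}

\begin{lemma}\label{skeleton}
The action is free outside a union $\Sigma$ of nine invariant spheres $S_{ij}$, where $S_{ij}$ joins $P_i$ to $P_j$ as in Figure \ref{fig}. The set $\phi^{-1}(\partial\Delta)$ is the union of $S_{16},S_{14},S_{45},S_{56}$.
\end{lemma}

\begin{proof}
Let $G\subset\T$ be a non-trivial subgroup. Each component of the fixed set of $G$ is a compact invariant symplectic submanifold, so it contains some $P_i$. Any two weights at $P_i$ form a basis of $\Z^2$. Hence the component is a point, or a sphere tangent to one weight space. If this weight is $\alpha$, the other fixed point on the sphere has $-\alpha$ as a weight and lies over $\phi(P_i)+\R_{>0}\alpha$. The table leaves only one choice for it. Finally, every point over $\partial\Delta$ is an extremum of a component of $\phi$, so it is fixed by a circle.
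\end{proof}

By \cite[Corollary 2.11, Lemma 2.12]{LP} the nine spheres generate $H_2(\M,\Z)$, and $[\OM]=\lambda_1\xi+\lambda_2\eta$ for the basis $\xi,\eta$ of $H^2(\M,\Z)$ with the following values.
\begin{equation}\label{eq:classes}
\begin{array}{c|ccccc}
 &S_{12},S_{36},S_{45}&S_{25},S_{34}&S_{14},S_{56}&S_{23}&S_{16}\\ \hline
\xi&1&0&1&-1&2\\
\eta&0&1&1&1&1
\end{array}
\end{equation}

\subsection{Compatible complex structures}

We write $p:\PP(E)\to\CP^2$ for the bundle of lines in a vector bundle $E$.

\begin{theorem}[Lindsay--Panov]\label{LPthm}
Let $J$ be an integrable complex structure on $\M$ compatible with $\OM$. Then $(\M,J)\cong\PP(E)$ for a holomorphic rank two bundle $E$ over $\CP^2$ with $c_1(E)=c_2(E)=-1$. Under this identification $\xi=c_1(\OO_{\PP(E)}(1))$ and $\eta=p^*c_1(\OO(1))$. Moreover, $H^0(E(-1))\neq0$.
\end{theorem}

This is \cite[Theorem 3.3, Corollary 1.7, Lemma 4.2]{LP}. The classes match because on both sides $\pm\eta$ are the only primitive classes with zero cube, $c_1^2\cdot\eta=12>0$, and $c_1=2\xi+2\eta$.

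Let $k\ge1$ be the largest integer with $H^0(E(-k))\ne0$, and fix a non-zero section of $E(-k)$. By the maximality of $k$ its zero scheme $Z$ is finite, and
\[
\len Z=c_2(E(-k))=k^2+k-1>0 .
\]

\begin{lemma}\label{lines}
Let $\ell\subset\CP^2$ be a line and put $m=k+\len(Z\cap\ell)$. Then $p^{-1}(\ell)$ is the Hirzebruch surface of degree $d(\ell)=2m+1$, and $\lambda_2>m\lambda_1$. In particular, $d(\ell)$ is odd and at least $3$, and $d(\ell)\ge5$ if $\ell$ meets $Z$.
\end{lemma}

\begin{proof}
The section spans a sub-bundle $\OO(m)\subset E|_\ell$ with quotient $\OO(-1-m)$. The extension splits since $H^1(\OO_\ell(2m+1))=0$. The holomorphic curve $\PP(\OO(m))$ has $\xi=-m$ and $\eta=1$, so its area is $\lambda_2-m\lambda_1$.
\end{proof}

Taking a line that meets $Z$ gives the inequality $\lambda_2>2\lambda_1$ of \cite[Theorem 1.3]{LP}.

\section{Proof of Theorem \ref{unique}}

Let $(M,\omega,\phi)$ and $(M',\omega',\phi')$ be Tolman manifolds with the same parameters. Denote by $\Sigma,\Sigma'$ the unions of their invariant spheres, and put $Q=M/\T$, $Q'=M'/\T$. We first compare $M$ and $M'$ near the spheres, then compare the orbit spaces, and finally return to $M$ and $M'$.

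\subsection{A neighbourhood of the invariant spheres}

Fix Darboux charts at all the fixed points. Let $S$ be one of the nine spheres, of area $L$, with poles $P$ and $\tilde P$. The circle that fixes $S$ acts on its normal bundle with constant weights, equal to $(1,1)$ or $(1,-1)$ up to sign. So we can number the weights $\alpha_j$ at $P$ and $\tilde\alpha_j$ at $\tilde P$ in such a way that $\alpha_1$ is tangent to $S$ and
\[
\tilde\alpha_1=-\alpha_1,\qquad \tilde\alpha_j=\alpha_j+m_j\alpha_1\quad(j=2,3),\qquad m_j\in\Z .
\]
The \emph{model} of $S$ is obtained by gluing two open subsets of $\C^3$, with coordinates $z$ and $\tilde z$, by the equivariant symplectomorphism
\begin{equation}\label{eq:model}
\tilde\rho_1=L-\rho_1+m_2\rho_2+m_3\rho_3,\quad \tilde\theta_1=-\theta_1,\quad
\tilde z_j=e^{2\pi i m_j\theta_1}z_j\quad(j=2,3).
\end{equation}
It is a neighbourhood of the sphere $S_0=\{z_2=z_3=0\}\cup\{\tilde z_2=\tilde z_3=0\}$.

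\begin{lemma}\label{nbhd}
The germs of the Darboux charts at $P$ and $\tilde P$ extend to an isomorphism between neighbourhoods of $S$ and $S_0$. Consequently there is an isomorphism $\psi:N\to N'$ between invariant neighbourhoods of $\Sigma$ and $\Sigma'$ that matches the model coordinates.
\end{lemma}

\begin{proof}
Near the poles the charts identify $S$ with $S_0$, and identify their symplectic normal bundles. Over each intermediate orbit, the equivariant identifications of the orbits form a circle. The equivariant identifications of the normal bundles over it form a torsor for the centraliser of the stabiliser in $\mathrm{Sp}(4,\R)$, which is $\mathrm U(2)$ or $\mathrm U(1,1)$. All these spaces are connected. So we can interpolate along the interval $S/\T$ and obtain an equivariant symplectomorphism $S\to S_0$, covered by an equivariant isomorphism of symplectic normal bundles.

Extend it to tubular neighbourhoods, using invariant metrics that are Euclidean in the charts near the poles. The resulting map is given by the charts near the poles, and is symplectic at the points of $S$. The equivariant Moser--Weinstein argument makes it symplectic near $S$. The primitive in this argument comes from the radial retraction onto $S$, so it vanishes near the poles and the map is unchanged there.

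Doing this for all the spheres in $M$ and $M'$ gives nine isomorphisms that agree near the fixed points. After shrinking their domains they glue to $\psi$.
\end{proof}

\subsection{The orbit space}

Let $\Delta^\circ$ be the interior of $\Delta$ and put $Q^\circ=\phi^{-1}(\Delta^\circ)/\T$.

\begin{lemma}\label{bundle}
The smooth structure of $(M\setminus\Sigma)/\T$ extends to $Q^\circ$ in such a way that $\phi:Q^\circ\to\Delta^\circ$ is a smooth oriented $S^2$-bundle. Near $\Sigma/\T$ it has charts $(\phi,w)$, where $w$ is a positive function times $z_1z_2z_3$.
\end{lemma}

\begin{proof}
Each of the five spheres that meet $\phi^{-1}(\Delta^\circ)$ contains $P_2$ or $P_3$. At these two points the weights add up to zero, so $w=z_1z_2z_3$ is invariant. The model coordinates extend $w$ along each sphere as far as the opposite pole.

On a level set of $\phi$, the vector $(\rho_1,\rho_2,\rho_3)$ moves along a ray in the direction $(1,1,1)$, starting where some $\rho_j$ vanishes. Along this ray $|w|$ increases from $0$, with positive derivative where $w\ne0$. The remaining coordinate on the orbit space is $\arg w$. Hence $(\phi,w)$ is a local homeomorphism from $Q$ to $\R^2\times\C$, and a local diffeomorphism where $w\neq0$. It is also a local diffeomorphism at a free orbit with $w=0$, since there exactly one $z_j$ vanishes and $w$ is a non-zero multiple of it.

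Along $S_{23}$ we have two such functions, $w$ and $\tilde w$, one from each pole. Here $m_2+m_3=2$. So by (\ref{eq:model}) the functions $w$ and $\tilde w$ have the same argument, and $\tilde\rho_1$ increases along the rays too. We replace them by $(1-\chi(\phi))w+\chi(\phi)\tilde w$, where $\chi$ passes from $0$ to $1$ in the middle of the edge. The preceding paragraph applies to this function as well.

In the resulting smooth structure $\phi:Q^\circ\to\Delta^\circ$ is a proper submersion. Its fibres are connected \cite{At}, and the reduced symplectic forms orient them. Near an edge of $\Delta$ the model shows that they are reductions of $\C^2$ by the Hopf action, so they are spheres.
\end{proof}

We apply the same construction to $M'$. Then $\psi$ induces a map $\bar\psi$ that is smooth over $\Delta^\circ$ and preserves the fibres and their orientations.

\begin{proposition}\label{orbitmap}
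After replacing $\psi$ by another isomorphism between neighbourhoods of $\Sigma$ and $\Sigma'$, there is a homeomorphism $F:Q\to Q'$ over $\Delta$ with the following properties. It equals $\bar\psi$ near $\Sigma/\T$, and over $\Delta^\circ$ it is a smooth isomorphism of oriented sphere bundles.
\end{proposition}

\begin{proof}
Trivialise both bundles over $\Delta^\circ$. We are then looking for a smooth family of maps $F_b\in\Diff(S^2)$, $b\in\Delta^\circ$. Let $\Gamma=\phi(\Sigma)$ be the graph in Figure \ref{fig}.

\emph{Step 1. Extension near $\Gamma$.} Since $\phi^{-1}(\partial\Delta)\subset\Sigma$ and $M$ is compact, $N$ contains all the fibres over a neighbourhood of $\partial\Delta$. There we set $F=\bar\psi$.

The fibre over a point of $\Gamma\cap\Delta^\circ$ meets $\Sigma/\T$ in one point, or in two points over the crossing $c$. We require $F=\bar\psi$ on small discs $\{|w|\le\varepsilon\}$ about these points, in this fibre and in the nearby ones. By Theorem \ref{smale} we can choose such an $F$ over neighbourhoods of $\phi(P_2)$, $\phi(P_3)$ and $c$. What remains of $\Gamma$ is a disjoint union of arcs. Along each arc $F$ is prescribed on one disc in each fibre, and near the ends of the arc it is already defined on the whole fibre. The fibration in Theorem \ref{smale} has contractible fibres, so $F$ extends over a neighbourhood of each arc.

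\emph{Step 2. The obstructions.} The set $\Delta\setminus\Gamma$ consists of five open discs. One is the triangle $R_0$ with vertices $\phi(P_2),\phi(P_3),c$. The other four are adjacent to the four sides of $\Delta$, one to each side. For each region $R$, the restriction of $F$ to a loop in $R$ that runs close to $\partial R$ defines a class
\[
o(R)\in\pi_1(\Diff(S^2))=\Z/2 .
\]
If $o(R)=0$, then $F$ extends smoothly over $R$, without any change near $\partial R$.

\emph{Step 3. Twisting.} Let $S$ be $S_{23}$ or one of the four spheres over $\partial\Delta$. Take a small rectangle $W\subset\R^2$ centred at an interior point of the edge $\phi(S)$, with two sides transverse to the edge. Let $f:W\to[0,1]$ be a smooth function equal to $0$ near one of these sides and to $1$ near the other. In the model of $S$, let $\tau$ be the time-one flow of the invariant Hamiltonian $f(\phi)\rho_2$ on a thin neighbourhood of $S\cap\phi^{-1}(W)$.

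The map $\tau$ is the identity near the two transverse sides. So it extends by the identity to an automorphism of a neighbourhood of $\Sigma$. Since $\rho_2$ Poisson commutes with $\phi$, the map $\tau$ is the rotation $z_2\mapsto e^{2\pi if(\phi)}z_2$ followed by an element of $\T$ that depends on the point. Therefore, over $b\in W$, the induced map $\bar\tau$ is the element $f(b)$ of the circle action that rotates $z_2$.

If $S$ lies over $\partial\Delta$, this is an effective circle action on the whole fibre $\CP^1$. If $S=S_{23}$, it is the rotation $w\mapsto e^{2\pi if(b)}w$ of a small disc. In the second case we extend the rotations of the disc to a circle action on the whole fibre, smoothly in $b$. In both cases the circle action represents the generator of $\pi_1(\Diff(S^2))$. Replace $\psi$ by $\psi\circ\tau$ and $F$ by $F\circ\bar\tau$. This changes $o(R)$ for the regions that meet $W$, and for no others.

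A twist along $S_{23}$, if needed, makes $o(R_0)=0$. A twist along a sphere over $\partial\Delta$ changes only the class of the region adjacent to that side. So we can make the other four classes vanish as well, and $F$ extends over all of $\Delta$.
\end{proof}

\subsection{Lifting to a symplectomorphism}

\begin{lemma}\label{lift}
The map $F$ lifts to an equivariant diffeomorphism $\Psi:M\to M'$. Near $\Sigma$ it has the form $\Psi(m)=\psi(\gamma(m)\cdot m)$ for a smooth invariant function $\gamma$ with values in $\T$.
\end{lemma}

\begin{proof}
Cover $Q$ by a neighbourhood $U_0$ of $\Sigma/\T$ on which $F=\bar\psi$, and by contractible open subsets $U_i$ of $(M\setminus\Sigma)/\T$. Over each $U_i$ the map $F$ lifts to an equivariant diffeomorphism $\Psi_i$, and we take $\Psi_0=\psi$. The action is free over all the overlaps, so $\Psi_j=\gamma_{ij}\cdot\Psi_i$ for a cocycle $\gamma_{ij}$. This cocycle takes values in the sheaf $\mathcal G$ on $Q$ of smooth invariant $\T$-valued functions on $M$. The sheaf of smooth invariant $\R^2$-valued functions is fine, so the exponential sequence gives $H^1(Q,\mathcal G)\cong H^2(Q,\Z^2)$.

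The fibres of $\phi:Q\to\Delta$ are spheres over $\Delta^\circ$ and points over $\partial\Delta$. Thus $\phi_*\Z=\Z$ and $R^1\phi_*\Z=0$. The sheaf $R^2\phi_*\Z$ is the constant sheaf on $\Delta^\circ$ extended by zero, so it has no global sections. The Leray spectral sequence now gives $H^2(Q,\Z)=0$. Hence $\gamma_{ij}=\gamma_i\gamma_j^{-1}$, and the maps $\gamma_i\cdot\Psi_i$ glue to $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Put $\omega_r=(1-r)\omega+r\Psi^*\omega'$ for $0\le r\le1$. These forms are closed and invariant, and they all have moment map $\phi$. They are cohomologous, since they have the same integrals over the nine spheres. Let us check that they are non-degenerate.

At a point of a free orbit, $\omega_r$ pairs the tangent space of the orbit perfectly with $TM/\ker d\phi$. So $\omega_r$ is non-degenerate if and only if the form that it induces on the reduced surface is non-degenerate. The induced form is a convex combination of two area forms. They define the same orientation by Proposition \ref{orbitmap}.

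Near an orbit in $\Sigma$ write $\gamma=\exp\nu$, with $\nu$ invariant, and consider the diffeomorphisms $g_r(m)=\exp(r\nu(m))\cdot m$. The orbits are isotropic, so
\[
g_r^*\omega=\omega+r\,\langle d\phi\wedge d\nu\rangle
\]
is an affine function of $r$. For $r=1$ it equals $\Psi^*\omega'$. Hence $\omega_r=g_r^*\omega$, which is non-degenerate.

The equivariant Moser theorem now gives an equivariant symplectomorphism $M\to M'$. It respects the moment maps because both have image $\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Throughout this section $\lambda_2>2\lambda_1>0$. We construct a K\"ahler form on the threefold $X$ from (\ref{eq:X}), and then a Hamiltonian $\T$-action that makes $X$ a Tolman manifold.

\subsection{A K\"ahler threefold with an $\SU(2)$-action}

Use coordinates $(s,u,v,t)\in\C\times\C^2\times\C^2\times\C$. In this subsection we divide the standard symplectic form by $\pi$, so that $|z|^2$ generates the rotation of a coordinate $z$ with period one. Let $(\C^*)^2$ act by
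\[
(\sigma_1,\sigma_2)\cdot(s,u,v,t)=(\sigma_2s,\ \sigma_2u,\ \sigma_1\sigma_2^{2}v,\ \sigma_1\sigma_2^{-2}t).
\]
Consider the following level set of the moment map of its compact subtorus:
\begin{equation}\label{eq:level}
|v|^2+|t|^2=\lambda_1,\qquad |s|^2+|u|^2+2|v|^2-2|t|^2=\lambda_2 .
\end{equation}
Given the first equation, the second can be rewritten as
\begin{equation}\label{eq:level2}
|s|^2+|u|^2=\lambda_2-2\lambda_1+4|t|^2 .
\end{equation}
The right hand side is positive because $\lambda_2>2\lambda_1$. So $(s,u)\ne0$ and $(v,t)\neq0$ on the level set. The K\"ahler quotient is therefore the smooth toric fourfold
\[
\{(s,u)\neq0,\ (v,t)\ne0\}/(\C^*)^2=\PP\big(\OO(2)\oplus\OO(2)\oplus\OO(-2)\big).
\]
The equation $u_1v_2-u_2v_1=s^5t$ of $X$ is homogeneous. It is linear in $(v,t)$, and its coefficients do not vanish simultaneously. Hence $X$ is a smooth $\CP^1$-bundle over $\CP^2$. We equip it with the restricted K\"ahler form $\omega_X$.

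The standard action of $\SU(2)$ on $u$ and $v$ preserves $X$ and its K\"ahler metric. Its moment map $\mu$ is the traceless part of the Hermitian matrix $uu^*+vv^*$. The circle $K=\{\mathrm{diag}(e^{2\pi i\theta},e^{-2\pi i\theta})\}$ has Hamiltonian
\[
H=|u_1|^2+|v_1|^2-|u_2|^2-|v_2|^2 .
\]

\begin{lemma}\label{zero}
The set $\mu^{-1}(0)\subset X$ is a single free $\SU(2)$-orbit.
\end{lemma}

\begin{proof}
Let $A$ be the matrix with columns $u,v$. Then $\mu=0$ means that $AA^*=rI$ for some $r\ge0$, and in this case $|u|^2=|v|^2=|\det A|=r$. By (\ref{eq:level}) we have $|t|^2=\lambda_1-r$ and $|s|^2=2\lambda_1+\lambda_2-5r$. The equation $\det A=s^5t$ now gives
\[
r^2=(2\lambda_1+\lambda_2-5r)^5(\lambda_1-r),\qquad 0\le r\le\min\big(\lambda_1,\tfrac15(2\lambda_1+\lambda_2)\big).
\]
On this interval the left hand side increases from zero and the right hand side decreases to zero. So there is exactly one solution $r$, and it lies in the interior. In particular $s,t\neq0$, and a unique element of the compact torus makes both of them positive. The remaining condition is then $A\in\sqrt r\,\SU(2)$.
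\end{proof}

\begin{lemma}\label{fixed}
The circle $K$ has six fixed points on $X$. Three of them are
\[
\begin{array}{c|c|c|c}
 &\text{non-zero coordinates}&H&\text{weights}\\ \hline
q_1&s,\ v_1&\lambda_1&1,\ -1,\ -2\\
q_2&u_1,\ v_1&\lambda_2-\lambda_1&-1,\ -2,\ 3\\
q_3&u_1,\ t&2\lambda_1+\lambda_2&-1,\ -2,\ -3
\end{array}
\]
The other three are their images under an element $n\in\SU(2)$ that represents the non-trivial element of the Weyl group.
\end{lemma}

\begin{proof}
The circle fixes only the three coordinate points of $\CP^2$. The fibre over $[1:0:0]$ is given by $t=0$, and the fibre over $[0:1:0]$ by $v_2=0$. The element $n$ exchanges the latter with the third fixed fibre. The values of $H$ follow from (\ref{eq:level}) and (\ref{eq:level2}). The weights are read off from the following local coordinates on $X$ at $q_1$, $q_2$ and $q_3$ respectively:
\[
\Big(\frac{u_1}{s},\frac{u_2}{s},\frac{v_2}{v_1}\Big),\qquad
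\Big(\frac{s}{u_1},\frac{u_2}{u_1},\frac{tu_1^4}{v_1}\Big),\qquad
\Big(\frac{s}{u_1},\frac{u_2}{u_1},\frac{v_1}{tu_1^4}\Big).
\]
In particular the action on each fixed fibre is non-trivial, so there are no other fixed points.
\end{proof}

\subsection{The cross-section}

Let $Y\subset X$ be the set where $\mu$ is diagonal and $H>0$. By the symplectic cross-section theorem \cite[Section 26]{GS}, $Y$ is a $K$-invariant symplectic submanifold of dimension four, and
\begin{equation}\label{eq:cross}
X\setminus\mu^{-1}(0)=\SU(2)\times_KY .
\end{equation}
The fixed points of $K$ in $Y$ are $q_1,q_2,q_3$. The normal space to $Y$ at $q_i$ is tangent to the sphere $\SU(2)\cdot q_i$, and it accounts for the weight $-2$.

The orbit $\mu^{-1}(0)$ is isotropic, hence Lagrangian, and it is free by Lemma \ref{zero}. By the equivariant Weinstein theorem, a neighbourhood of it is isomorphic to a neighbourhood of the zero section in $T^*\SU(2)$, with the action by left translations. Since $X$ is compact, this neighbourhood contains all points where $\mu$ is small.

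The cross-section of $T^*\SU(2)$ is $\SU(2)\times\R_{>0}$, where the second coordinate is $H$. The canonical $1$-form restricts to it as $H$ times the standard contact form of $S^3$. Hence the map
\[
(g,H)\mapsto\sqrt{H/\pi}\cdot(\text{first row of }g)
\]
is a symplectomorphism onto $\C^2\setminus\{0\}$. Under it $K$ acts by scalars and $H=\rho_1+\rho_2$. The right translations by $K$ become the linear action with weights $(1,-1)$. Let $\kappa$ be the Hamiltonian of these right translations on $T^*\SU(2)$ that vanishes on the zero section. Then
\begin{equation}\label{eq:kappa}
\kappa\text{ is smooth and $\SU(2)$-invariant, and }\kappa=\rho_1-\rho_2\text{ on the cross-section.}
\end{equation}

Adding the origin of $\C^2$ to $Y$ gives a compact symplectic $4$-manifold $\hat Y=Y\cup\{q_0\}$ with a Hamiltonian $K$-action. It comes with a distinguished Darboux chart at $q_0$. Its fixed points are the following.
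\begin{equation}\label{eq:graph}
\begin{array}{c|cccc}
 &q_0&q_1&q_2&q_3\\ \hline
H&0&\lambda_1&\lambda_2-\lambda_1&2\lambda_1+\lambda_2\\
\text{weights}&1,\,1&1,\,-1&-1,\,3&-1,\,-3
\end{array}
\end{equation}
The function $H$ has only one local minimum, so $\hat Y$ is connected. The graph of $\hat Y$ has one edge, which joins $q_2$ to $q_3$ and is labelled $3$.

Now let $\Pi$ be the quadrilateral with vertices $c$, $\phi(P_5)$, $\phi(P_3)$, $\phi(P_6)$, shaded in Figure \ref{fig}. The primitive edge vectors at these vertices are, respectively,
\begin{equation}\label{eq:edges}
\{(0,1),(1,-1)\},\quad\{(1,-1),(0,-1)\},\quad\{(-1,1),(2,-1)\},\quad\{(-1,1),(-2,1)\}.
\end{equation}
So $\Pi$ is a Delzant polygon. Let $V$ be the corresponding toric surface, with moment map $(x_V,y_V)$. Consider on $V$ the circle action with Hamiltonian
\[
H_V=2x_V+y_V-(2\lambda_1+\lambda_2).
\]
In a toric Darboux chart at the fixed point over $c$ we have $H_V=\rho_1+\rho_2$ and $y_V=\lambda_2+\rho_1-\rho_2$.

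\begin{proposition}\label{surface}
There is an isomorphism of Hamiltonian $S^1$-manifolds $g:(\hat Y,H)\to(V,H_V)$ such that $y_V\circ g=\lambda_2+\rho_1-\rho_2$ near $q_0$.
\end{proposition}

\begin{proof}
Evaluating $H_V$ on the vertices of $\Pi$, and its differential on the vectors (\ref{eq:edges}), gives exactly the table (\ref{eq:graph}). So the two graphs coincide, and Theorem \ref{karshon} provides an isomorphism $g$. It sends $q_0$ to the point over $c$.

In the two Darboux charts, $g$ defines a germ $g_1$ of a symplectomorphism of $(\C^2,0)$ that commutes with the scalar action of $S^1$. The germs $g_r(z)=g_1(rz)/r$ connect $g_1$ to its derivative at $0$, which lies in the connected group $\mathrm U(2)$. So $g_1$ is joined to the identity by a smooth path of equivariant symplectic germs that fix $0$. This path is generated by invariant Hamiltonians. Cutting them off, we obtain an automorphism of $(\hat Y,H)$ with germ $g_1$ at $q_0$. After composing $g$ with the inverse of this automorphism, $g$ is the identity in the two charts.
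\end{proof}

\subsection{A new torus action on $X$}

\begin{proposition}\label{XisTolman}
The symplectic manifold $(X,\omega_X)$ has a Hamiltonian $\T$-action that makes it a Tolman manifold with parameters $\lambda_1,\lambda_2$, and for which $S^1_{2,1}$ acts as $K$.
\end{proposition}

\begin{proof}
By (\ref{eq:cross}), the $K$-invariant function $y_V\circ g$ on $Y$ extends to a smooth $\SU(2)$-invariant function $y$ on $X\setminus\mu^{-1}(0)$. By Proposition \ref{surface} and (\ref{eq:kappa}), it equals $\lambda_2+\kappa$ near $\mu^{-1}(0)$. So $y$ extends smoothly to $X$. Put
\[
x=\tfrac12(H-y+2\lambda_1+\lambda_2).
\]
The functions $x$ and $y$ Poisson commute, and on $Y$ they equal $x_V\circ g$ and $y_V\circ g$.

The flow of $y$ commutes with $\SU(2)$ and preserves $\mu$, so it preserves $Y$. The flow of $x$ therefore preserves $Y$ too. As $Y$ is symplectic, the two flows restrict to the Hamiltonian flows of $x|_Y$ and $y|_Y$. Thus $g$ identifies them with the toric action on $V$, and both time-one maps are the identity on $Y$.

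Both time-one maps also commute with $\SU(2)$. For $x$ this holds because the time-$\frac12$ flow of $H$ is the central element $-I$. Since $\SU(2)\cdot Y$ is dense, both time-one maps are the identity on $X$. Hence $\phi=(x,y)$ is the moment map of a $\T$-action, and $S^1_{2,1}$ acts as $K$.

The fixed points of $\T$ are the six isolated fixed points of $K$. The points $q_1,q_2,q_3$ lie over $\phi(P_5),\phi(P_3),\phi(P_6)$, and two of the weights at each of them are listed in (\ref{eq:edges}). The third weight is that of the sphere $\SU(2)\cdot q_i$. The flow of $y$ fixes this sphere pointwise, and $K$ acts on it with weight $-2$ at $q_i$. So the third weight is $(-1,0)$. This gives the rows $P_5,P_3,P_6$ of Definition \ref{def}.

Finally, $n$ preserves $y$ and changes the sign of $H$. So it acts on the values of the moment map by
\[
(x,y)\mapsto(2\lambda_1+\lambda_2-x-y,\ y),
\]
and on weights by the linear part of this map. This takes the rows $P_5,P_3,P_6$ to the rows $P_4,P_2,P_1$.
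\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\lambda_2>2\lambda_1$ is necessary by \cite[Theorem 1.3]{LP}; see Lemma \ref{lines}. Suppose that it holds. By Proposition \ref{XisTolman} and Theorem \ref{unique} there is a $\T$-equivariant symplectomorphism $(\M,\OM)\to(X,\omega_X)$. Pulling back the complex structure and the $\SU(2)$-action of $X$ proves the theorem.
\end{proof}

\begin{remark}
By Tolman's theorem the flow of $y$ cannot be holomorphic on $X$. Only the subgroup $\SU(2)$, and not the whole of $\T$, acts by isometries.
\end{remark}

\section{Proofs of Theorem \ref{circles} and Proposition \ref{rigid}}

In this section $J$ is an integrable complex structure compatible with $\OM$. We identify $(\M,J)$ with $\PP(E)$ by Theorem \ref{LPthm}, and use the notation $k$, $Z$, $d(\ell)$ of Lemma \ref{lines}.

\subsection{The case $k=1$}

\begin{lemma}\label{kone}
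All the manifolds $\PP(E)$ with $k=1$ are biholomorphic to each other.
\end{lemma}

\begin{proof}
For $k=1$ the scheme $Z$ is a reduced point $z$, and there is an exact sequence
\[
0\to\OO(1)\to E\to\mathcal I_z(-2)\to0 .
\]
It does not split, because $E$ is locally free. By Serre duality,
\[
\mathrm{Ext}^1(\mathcal I_z(-2),\OO(1))\cong H^1(\mathcal I_z(-6))^*\cong\C .
\]
So $E$ is determined by $z$, and the automorphisms of $\CP^2$ act transitively on the choices of $z$.
\end{proof}

\subsection{The induced action on $\CP^2$}

Suppose that $S^1_{a,b}$ preserves $J$. By Blanchard's lemma \cite{Bl} the action descends to a linear action on $\CP^2$. Take an invariant Fubini--Study form for which lines have area one, and let $h$ be a Hamiltonian of the action.

\begin{lemma}\label{base}
After adding a constant to $h$, the function $h\circ p$ equals $0$ at $P_1,P_2$, equals $a$ at $P_3,P_6$, and equals $b$ at $P_4,P_5$. The set of critical values of $h$ is $\{0,a,b\}$.
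\end{lemma}

\begin{proof}
The pullback of the Fubini--Study form is a closed invariant form in the class $\eta$, with Hamiltonian $h\circ p$. So if the sphere $S_{ij}$ has weight $\alpha$ at $P_i$, then
\[
h(p(P_j))-h(p(P_i))=\langle\alpha,(a,b)\rangle\,\eta(S_{ij}).
\]
The first claim now follows from (\ref{eq:classes}). Every fixed point in $\CP^2$ is the image of a fixed point in $\M$, and every component of the fixed set of $S^1_{a,b}$ in $\M$ contains some $P_i$. This gives the second claim.
\end{proof}

On the fibre of $p$ over a fixed point the circle acts with weights $\pm w$. We call $w$ the \emph{vertical weight} of that point; it is defined up to sign.

\begin{lemma}\label{weights}
Let $\ell\subset\CP^2$ be an invariant line on which the circle acts with weights $\pm e\ne0$. Let $w,w'$ be the vertical weights of its two fixed points. Then $d(\ell)\,|e|$ equals $|w+w'|$ or $|w-w'|$.
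\end{lemma}

\begin{proof}
The negative section of the Hirzebruch surface $p^{-1}(\ell)$ is unique, hence invariant. Its normal bundle in this surface has degree $-d(\ell)$, and has weights $\pm w$ and $\pm w'$ at the two poles. The difference of these weights is $\pm e$ times the degree.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{circles}]
Existence for $\lambda_2>2\lambda_1$ and $(a,b)=\pm(2,1)$ is part of Theorem \ref{main}. Conversely, let $J$ be $S^1_{a,b}$-invariant. Then $\lambda_2>2\lambda_1$, and it remains to determine $(a,b)$ and $E$. By Definition \ref{def}, every weight of the circle is one of $a$, $b$, $a+b$, $a-b$, $2a-b$, up to sign. We consider two cases.

\emph{Case 1: $ab(a-b)=0$.} Up to sign, $(a,b)$ is $(0,1)$, $(1,0)$ or $(1,1)$. So all the weights on $\M$ have modulus at most $2$. By Lemma \ref{base} the function $h$ has two critical values, and they differ by $1$. Hence the action on $\CP^2$ has a fixed line and an isolated fixed point $A$, and it rotates every line through $A$ with weight $\pm1$. Lemma \ref{weights} gives $d(\ell)\le4$ for all these lines. But one of them meets $Z$, and has $d(\ell)\ge5$ by Lemma \ref{lines}. This is a contradiction.

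\emph{Case 2: $ab(a-b)\ne0$.} By Lemma \ref{base} the action on $\CP^2$ has three fixed points $A_0,A_a,A_b$, at which $h$ equals $0,a,b$. The weights at these points are
\[
\{a,\ b\},\qquad\{-a,\ b-a\},\qquad\{-b,\ a-b\}.
\]
The points $P_1,P_3,P_4$ lie over $A_0,A_a,A_b$. Comparing with their weights, we find that the vertical weights are
\[
w(A_0)=a+b,\qquad w(A_a)=2a-b,\qquad w(A_b)=a .
\]

Let $d$ be the degree $d(\ell)$ of the line $A_0A_b$. By Lemma \ref{weights}, $d|b|$ equals $|2a+b|$ or $|b|$. Since $d\ge3$, we get $2a=(\pm d-1)b$. Since $d$ is odd, $b$ divides $a$. So $b=\pm1$, and after changing the sign of $(a,b)$ we may assume that $b=1$.

Let $d'$ be the degree of the line $A_aA_b$. In the same way $d'|a-1|=|3a-1|$, that is,
\[
2=(\pm d'-3)(a-1).
\]
The first factor is even, so $a-1=\pm1$. As $a\ne0$, we conclude that $(a,b)=(2,1)$.

Finally, on the line $A_0A_a$ the weight is $2$ and both vertical weights are $3$. So its degree is $3$, and Lemma \ref{lines} gives $k=1$. This applies in particular to the complex structure of $X$. By Lemma \ref{kone}, $(\M,J)$ is biholomorphic to $X$.
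\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We have just seen that $X$ has $k=1$. By Lemma \ref{kone} it is enough to show that $k\ge2$ implies $\lambda_2>\frac92\lambda_1$.

Suppose that $k\ge2$ and $\lambda_2\le\frac92\lambda_1$. By Lemma \ref{lines} we have $k+\len(Z\cap\ell)\le4$ for every line $\ell$. Since $\len Z\ge2$, some line meets $Z$ in a scheme of length at least $2$. Hence $k=2$, $\len Z=5$, and $\len(Z\cap\ell)\le2$ for every line $\ell$.

A scheme of length five lies on a conic $C$. If $C$ were the sum of two lines $\ell_1,\ell_2$, possibly equal, we would have
\[
5=\len Z\le\len(Z\cap\ell_1)+\len(Z\cap\ell_2)\le4 .
\]
So $C$ is smooth. The section of $E(-2)$ then spans a line sub-bundle of $E|_C$ of degree $4+5=9$. The corresponding curve in $\PP(E)$ has $\xi=-9$ and $\eta=2$. Its area is $2\lambda_2-9\lambda_1\le0$, a contradiction.
\end{proof}

\begin{remark}
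We do not know whether the constant $9/2$ in Proposition \ref{rigid} is optimal.
\end{remark}

\begin{thebibliography}{GKZ3}

\bibitem[At]{At} M. F. Atiyah, Convexity and commuting Hamiltonians, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem[Bl]{Bl} A. Blanchard, Sur les vari\'et\'es analytiques complexes, Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202.

\bibitem[Ch]{Ch} R. Chiang, Complexity one Hamiltonian $\SU(2)$ and $\mathrm{SO}(3)$ actions, arXiv:math/0301168.

\bibitem[De]{De} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem[GKZ1]{GKZ1} O. Goertsches, P. Konstantis, L. Zoller, GKM theory and Hamiltonian non-K\"ahler actions in dimension 6, Adv. Math. 368 (2020); arXiv:1903.11684.

\bibitem[GKZ2]{GKZ2} O. Goertsches, P. Konstantis, L. Zoller, Realization of GKM fibrations and new examples of Hamiltonian non-K\"ahler actions, arXiv:2003.11298.

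\bibitem[GKZ3]{GKZ3} O. Goertsches, P. Konstantis, L. Zoller, The GKM correspondence in dimension 6, arXiv:2210.01856.

\bibitem[Gon]{Gon} E. Gonzalez, Classifying semi-free Hamiltonian $S^1$-manifolds, arXiv:math/0502364.

\bibitem[GJS]{GJS} V. Guillemin, L. Jeffrey, R. Sjamaar, Symplectic implosion, Transform. Groups 7 (2002), 155--184.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, Symplectic techniques in physics, Cambridge University Press, 1984.

\bibitem[HS]{HS} A. Haefliger, \'E. Salem, Actions of tori on orbifolds, Ann. Global Anal. Geom. 9 (1991), 37--59.

\bibitem[Ka]{Ka} Y. Karshon, Periodic Hamiltonian flows on four dimensional manifolds, Mem. Amer. Math. Soc. 141 (1999), no. 672.

\bibitem[KT1]{KT1} Y. Karshon, S. Tolman, Centered complexity one Hamiltonian torus actions, Trans. Amer. Math. Soc. 353 (2001), 4831--4861.

\bibitem[KT2]{KT2} Y. Karshon, S. Tolman, Complete invariants for Hamiltonian torus actions with two dimensional quotients, arXiv:math/0202167.

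\bibitem[KW]{KW} L. Kessler, N. Wardenski, On isomorphisms of semi-free Hamiltonian $S^1$-manifolds and fixed point data, arXiv:2505.14000.

\bibitem[LP]{LP} N. Lindsay, D. Panov, Symplectic and K\"ahler structures on $\CP^1$-bundles over $\CP^2$, arXiv:1912.02785.

\bibitem[Pa]{Pa} R. Palais, Local triviality of the restriction map for embeddings, Comment. Math. Helv. 34 (1960), 305--312.

\bibitem[Sm]{Sm} S. Smale, Diffeomorphisms of the 2-sphere, Proc. Amer. Math. Soc. 10 (1959), 621--626.

\bibitem[To]{To} S. Tolman, Examples of non-K\"ahler Hamiltonian torus actions, Invent. Math. 131 (1998), 299--310.

\bibitem[W]{W} C. Woodward, Multiplicity-free Hamiltonian actions need not be K\"ahler, Invent. Math. 131 (1998), 311--319.

\end{thebibliography}

\end{document}
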